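\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathscr P}
\newcommand{\CC}{\mathscr C}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\title{Uniqueness in inverse acoustic scattering with square integrable logarithmic gradient of the density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the far-field patterns at two frequencies determine an acoustic medium in $\R^3$ whose density $\varrho$ and sound speed $v$ satisfy $\log\varrho\in H^1$, $\varrho^{-1/2}\in H^1_{loc}$ and $1/v\in L^2_{loc}$, provided that the direct problem is Fredholm at these frequencies. No pointwise bounds are assumed, and the second condition cannot be relaxed to $W^{1,p}_{loc}$ with $p<2$. The proof rests on a fixed-energy uniqueness theorem for potentials in $H^{-1}+L^1$. That theorem covers every real, compactly supported distribution whose Schr\"odinger form is semibounded and closable, at every positive energy outside the essential spectrum of the Dirichlet problem in a surrounding ball.
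\end{abstract}

\noindent\emph{Keywords:} inverse scattering, acoustic equation, distributional potentials.\\
\emph{MSC:} 35R30, 81U40, 35J10.

\section{Introduction.}

We study the recovery from scattering data of the density $\varrho$ and the sound speed $v$ in
$$
\partial_t^2u=v^2\varrho\,\nabla\cdot\Big(\frac1\varrho\nabla u\Big),\qquad x\in\R^3,
$$
when these coefficients are rough and need not be bounded above or away from zero. Both are equal to one outside a compact set.

Suppose for a moment that they are smooth and positive. If $e^{-i\omega t}u_\omega$ is a solution, then $\psi=\varrho^{-1/2}u_\omega$ satisfies $(-\Delta+q)\psi=\omega^2\psi$, where
\begin{equation}\label{liou}
q=\Delta f+|\nabla f|^2+V,\qquad f=-\tfrac12\log\varrho,\qquad V=\omega^2(1-v^{-2}).
\end{equation}
The far-field pattern is defined by the expansion
$$
u_\omega(x)=e^{i\omega\hat\xi\cdot x}+\frac{e^{i\omega|x|}}{|x|}\,u^\infty_{\varrho,v}(\omega,\hat\xi,\hat x)+O(|x|^{-2}),
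$$
and it is also the scattering amplitude of $q$. The amplitude at one energy determines $q$ \cite{Nac,Nov,Ram,SU}. Two different frequencies then separate the two coefficients:
\begin{equation}\label{goal}
\begin{cases}
u^\infty_{\varrho_1,v_1}(\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\omega,\cdot,\cdot)\\
u^\infty_{\varrho_1,v_1}(\tilde\omega,\cdot,\cdot)=u^\infty_{\varrho_2,v_2}(\tilde\omega,\cdot,\cdot)
\end{cases}
\quad\Longrightarrow\quad(\varrho_1,v_1)=(\varrho_2,v_2).
\end{equation}

Mantile, Posilicano and Sini \cite{MPS} proved \eqref{goal} for media with
\begin{equation}\label{old}
\varrho,\ 1/\varrho,\ 1/v\in L^\infty,\qquad\nabla\varrho\in L^2
\end{equation}
which have additional structure. They require $\nabla\varrho\in L^4$ and $\Delta\varrho\in L^2$ on both sides of a Lipschitz surface $\Gamma$ with connected exterior, and a multiplier condition on the jump of the normal derivative. The corresponding potentials are $W+\alpha\delta_\Gamma$, with $W\in L^2$ and $\alpha$ a multiplier from $H^s(\Gamma)$ to $H^{-s}(\Gamma)$, $s<1/2$. An example is $\alpha\in L^p(\Gamma)$, $p>2$. Caro and Garc\'ia \cite{CG} treated $W\in L^{3/2}$ with bounded $\alpha$, and the analogue in higher dimensions. For boundary data, uniqueness is also known for small Fefferman--Phong potentials \cite{Cha} and for functions in the Kato class \cite{Bom}.

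At frequency zero one has Calder\'on's problem for $\gamma=1/\varrho$. In dimension three, uniqueness was proved for Lipschitz conductivities in \cite{HT,CR} and for uniformly elliptic ones in $W^{1,3}$ in \cite{Hab}. Recently Chen, Jiang, Liu and Tao reached $W^{1,2}$ under uniform ellipticity \cite{C1}, and $\log\gamma\in W^{1,3}$ without it \cite{C2}. They also showed that uniqueness fails for uniformly elliptic conductivities in $W^{1,p}$, $p<2$ \cite{C3}. In all the uniqueness results just quoted, the equation satisfies a G\aa rding inequality on $H^1$, either before or after the substitution $\psi=\varrho^{-1/2}u$.

Here we dispense with any such inequality. Theorem \ref{main} states that the amplitude at one energy determines
$$
q=\Delta f+|\nabla f|^2+V\qquad\text{for all real, compactly supported }f\in H^1,\ V\in L^1,
$$
as soon as the direct problem is Fredholm on its energy space. There is no sign or size condition. We show that this class contains \emph{every} real, compactly supported distribution whose Schr\"odinger form is semibounded and closable (Theorem \ref{rep}). As a special case we obtain, at all positive energies, uniqueness for $\delta$-shells of strength $\alpha\in L^1(\Gamma)$ with negative part in the scale-critical space $L^2(\Gamma)$.

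For acoustic media we prove \eqref{goal} under the hypothesis
\begin{equation}\label{H}
\log\varrho\in H^1(\R^3),\qquad 1/v\in L^2_{loc}(\R^3),
\end{equation}
provided that one of the two densities also satisfies
\begin{equation}\label{HH}
\varrho^{-1/2}\in H^1_{loc}(\R^3)
\end{equation}
and that the direct problems are Fredholm (Theorem \ref{acoustic}). The conclusion is false if $H^1$ is replaced in \eqref{HH} by $\bigcap_{p<2}W^{1,p}$ (Theorem \ref{sharp}).

We treat the direct problem variationally, and the Fredholm property is what provides the far-field pattern. We make no claim at frequencies where it fails. It holds at all frequencies under a mild integrability condition (Lemma \ref{allreg}). In particular, \eqref{old} alone implies \eqref{goal}, even with $1/v\in L^3_{loc}$.

From \cite{C1} we take the idea of discarding $o(\tau)$ directions in a family of about $\tau$ solutions growing like $e^{\tau x_1}$, and of concluding by a trace norm estimate. We also use the periodic setting of \cite{Hah}, and the weighted norms and averaging of \cite{HT,Hab}. The new difficulty lies in the high frequencies. The energy space need not embed in $H^1$, nor even compactly in $L^2$, and the form may be unbounded below. The main step, Theorem \ref{transport}, shows that conjugation by $e^{\tau x_1}$ nevertheless moves the high-frequency part of the energy space only slightly, apart from $o(\tau)$ directions. Its proof uses that $\nabla f$ has critical integrability on almost every plane, which is particular to dimension three.

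Section 2 introduces the Schr\"odinger forms, Section 3 relates them to acoustics, and Section 4 defines the amplitude. Sections 5 and 6 construct the exponentially growing solutions. The uniqueness theorems are proved in Sections 7 and 8.

\section{Schr\"odinger operators with distributional potentials.}

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ unless the context indicates another Hilbert space. Scalar products are linear in the first variable, and $\langle\cdot,\cdot\rangle$ is the action of a distribution.

By a \emph{pair} $(f,V)$ we mean real, compactly supported $f\in H^1(\R^3)$ and $V\in L^1(\R^3)$. We set
$$
b=\nabla f,\qquad D=\nabla-b,\qquad m=(1+|V|)^{1/2},\qquad q=\Delta f+|b|^2+V.
$$
Let $B$ be an open ball containing both supports. Since $\nabla w=Dw+bw$,
$$
X_{\max}(B)=\{w\in W^{1,1}(B):\ mw,\ Dw\in L^2\},\qquad\|w\|_X^2=\|Dw\|^2+\|mw\|^2,
$$
is a Hilbert space. The \emph{energy spaces} $X(B)$ and $X_0(B)$ are the closures in it of $C^\infty(\overline B)$ and $C_c^\infty(B)$. Mollification and dominated convergence give $H^1\cap L^\infty\subset X(B)$. These spaces are stable under multiplication by smooth functions and agree locally with $H^1$ away from the supports. Thus $X(B)$ has a trace in $H^{1/2}(\partial B)$, with kernel $X_0(B)$.

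For $k>0$ put
$$
a(w,z)=(Dw,Dz)+\int(V-k^2)w\bar z.
$$
On smooth functions this equals $(\nabla w,\nabla z)-k^2(w,z)+\langle q,w\bar z\rangle$. We call $k$ \emph{regular} if the bounded operator representing $a$ on $X_0(B)$ is Fredholm.

We need two variants. First, let $\mathsf T_0\le0$ be the Dirichlet-to-Neumann map of decaying harmonic functions outside $B$. Second, suppose that the supports lie in the unit ball and extend $f,V$ to $2\pi\Z^3$-periodic functions. Let $\CC$ be the space of smooth functions which are $2\pi$-antiperiodic in $x_1$ and $2\pi$-periodic in $x'=(x_2,x_3)$. Let $X_\#$ be its completion in $\|\cdot\|_X$, with integrals over a period cell. It contains the Lipschitz functions with these periodicity properties.

\begin{lemma}\label{loc}
Regularity of $k$ does not depend on $B$. It is equivalent to the Fredholm property of $a(w,z)-(\mathsf T_0w,z)_{\partial B}$ on $X(B)$, and to that of $a$ on $X_\#$.
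\end{lemma}

\begin{proof}
A bounded self-adjoint operator fails to be Fredholm exactly when it maps some normalized, weakly null sequence $w_j$ to a null sequence. Take such a sequence for one of the forms. Let $\theta$ be a cutoff equal to one near the supports and vanishing outside a small neighbourhood of them. By Rellich's theorem, $w_j\to0$ in $L^2(\supp(1-\theta))$. Testing with $(1-\theta)^2w_j$, and using $\mathsf T_0\le0$ if that term is present, gives $(1-\theta)w_j\to0$ in $H^1$.

After normalization, $\theta w_j$ is therefore a sequence of the same kind. It is one for the other forms as well, because test functions may be multiplied by a cutoff equal to one near $\supp\theta$.
\end{proof}

The first step of the next proof is the Riccati argument of \cite{JMV}. The second step uses closability to replace a measure by an integrable function.

\begin{theorem}\label{rep}
Let $q$ be a real, compactly supported distribution such that
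$$
\mathfrak h(w)=\|\nabla w\|^2+\langle q,|w|^2\rangle,\qquad w\in C_c^\infty(\R^3),
$$
is bounded below and closable in $L^2$. Then $q$ arises from a pair with $V$ bounded below. For such pairs, $X(B)$ and $a$ depend only on $q$ and $k$. Moreover, $k$ is regular if and only if $k^2\notin\sigma_{ess}(H_B)$, where $H_B$ is the operator defined by the closure of $\mathfrak h|C_c^\infty(B)$.
\end{theorem}

\begin{proof}
Regard $q$ as a distribution on a large flat torus. If $\theta_1^2+\theta_2^2=1$, with smooth $\theta_i$ and $\theta_1=1$ near $\supp q$, then
$$
\mathfrak h(w)=\mathfrak h(\theta_1w)+\|\nabla(\theta_2w)\|^2-\|w\nabla\theta_1\|^2-\|w\nabla\theta_2\|^2.
$$
Hence the form is bounded below and closable on the torus too. Fix $\lambda$ with $\mathfrak h_\lambda:=\mathfrak h+\lambda\|\cdot\|^2\ge\|\cdot\|^2$.

The form of a mollification $q_\epsilon$ is an average of translates of $\mathfrak h$. So the ground state $e^{g_\epsilon}$ of $-\Delta+q_\epsilon+\lambda$ has a positive eigenvalue, and $q_\epsilon+\lambda\ge\Delta g_\epsilon+|\nabla g_\epsilon|^2$. Integration shows that $\nabla g_\epsilon$ is bounded in $L^2$. For a weak limit $\beta$, lower semicontinuity shows that $\mu=q+\lambda-\nabla\cdot\beta-|\beta|^2$ is a nonnegative measure, and
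$$
\mathfrak h_\lambda(w)=\|\nabla w-\beta w\|^2+\int|w|^2d\mu.
$$
Lipschitz functions therefore belong to the form domain and obey this formula. For them $\mathfrak h_\lambda(w)^{1/2}\le C(\|\nabla w\|+\|w\|_\infty)$, and $\mathfrak h_\lambda(|w|)=\mathfrak h_\lambda(w)$ if $w$ is real.

Let $\varphi$ minimize $\mathfrak h_\lambda(w)-2\int w$ over the real form domain, so that $\mathfrak h_\lambda(\varphi,z)=\int\bar z$. Taking absolute values in a smooth minimizing sequence, we find Lipschitz $\varphi_j\ge0$ converging to $\varphi$ in the form norm and almost everywhere. Then $\nabla\varphi_j-\beta\varphi_j$ converges in $L^2$. Consequently $\log(\varphi_j+\epsilon)\to f_\epsilon:=\log(\varphi+\epsilon)$ in $H^1$ for each $\epsilon>0$.

For positive Lipschitz $w$ and real smooth $\eta$,
$$
\mathfrak h_\lambda(w,\eta/w)=\langle q+\lambda-\Delta\log w-|\nabla\log w|^2,\eta\rangle.
$$
Take $w=\varphi_j+\epsilon$. The functions $\eta/w$ are bounded in the form norm and converge in $L^2$, so they converge weakly in the closed form domain. We obtain
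\begin{equation}\label{ric}
\langle q+\lambda-\Delta f_\epsilon-|\nabla f_\epsilon|^2,\eta\rangle=\int\frac\eta{\varphi+\epsilon}+\mathfrak h_\lambda(1,z_\epsilon),\qquad z_\epsilon=\frac{\epsilon\eta}{\varphi+\epsilon},
\end{equation}
with $\mathfrak h_\lambda(z_\epsilon)^{1/2}\le C_\eta(1+\|\nabla f_\epsilon\|)$. The choice $\eta=1$ bounds $\|\nabla f_\epsilon\|^2+\int(\varphi+\epsilon)^{-1}$ uniformly. By monotone convergence, $1/\varphi\in L^1$ and $f_\epsilon\to f:=\log\varphi$ in $H^1$. Also $z_\epsilon\to0$ in $L^2$, hence weakly in the form domain. Thus \eqref{ric} gives
$$
q=\Delta f+|\nabla f|^2+1/\varphi-\lambda.
$$

Off $\supp q$ we have $(-\Delta+\lambda)\varphi=1$, so $\varphi$ is smooth and positive there. Multiplying $f$ by a cutoff equal to one near $\supp q$, and setting $V=q-\Delta f-|\nabla f|^2$, gives the required pair. When $V$ is bounded below, $\|\cdot\|_X^2$ is equivalent to $\mathfrak h_\lambda$ for large $\lambda$. In the latter scalar product, $a$ is represented on $X_0(B)$ by $(H_B-k^2)(H_B+\lambda)^{-1}$. The remaining assertions follow.
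\end{proof}

\begin{remark}\label{examples}
Let $q=\mu+q_0$, both terms being real and compactly supported. Suppose that $\mu\ge0$ is a finite measure vanishing on sets of capacity zero, and that
$$
|\langle q_0,|w|^2\rangle|\le c\|\nabla w\|^2+C\|w\|^2,\qquad c<1.
$$
The squared form norm is equivalent to $\|w\|_{H^1}^2+\int|w|^2d\mu$. The form is closable, since convergence in $H^1$ implies convergence quasi-everywhere along a subsequence. By Rellich's theorem, every $k>0$ is regular.

This covers the potentials of \cite{MPS,CG}. By the embedding $H^1\subset L^6$ and the trace map $H^1\to L^4(\Gamma)$, it also covers $W+\alpha\delta_\Gamma$ for a compact Lipschitz surface $\Gamma$, whenever $W\in L^1_{comp}$, $W_-\in L^{3/2}$, $\alpha\in L^1(\Gamma)$ and $\alpha_-\in L^2(\Gamma)$.
\end{remark}

\section{The acoustic equation in Schr\"odinger form.}

A \emph{medium} consists of measurable functions $0<\varrho<\infty$ and $0<v\le\infty$ which equal one outside a compact set and satisfy \eqref{H}. For $k=\omega$, formula \eqref{liou} defines a pair, and $m^2$ is comparable to $1+v^{-2}$. Put $\varphi=\varrho^{-1/2}=e^f$. Differentiation along almost every line gives $D(\varphi u)=\varphi\nabla u$, and so
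$$
a(\varphi u,\varphi z)=\int\frac1\varrho\Big(\nabla u\cdot\nabla\bar z-\frac{\omega^2}{v^2}u\bar z\Big).
$$
This is the weak form of the acoustic equation. We look for solutions with $\varphi u\in X(B)$, and call $\omega$ regular if it is regular for the pair.

Under \eqref{HH} this choice admits all fields of finite energy, by the following variant of a known density result (compare \cite{RZ}).

\begin{lemma}\label{HW}
If $e^f\in H^1_{loc}$, or if $|b|\le Cm$, then $X(B)=X_{\max}(B)$.
\end{lemma}

\begin{proof}
Let $w\in X_{\max}(B)$ be real. If $bw\in L^2$, as happens in the second case, then $w\in H^1$. Its bounded truncations belong to $X(B)$ and converge to $w$.

In the first case let $w_M=\max(-Me^f,\min(w,Me^f))$. Then $Dw_M=1_{\{|w|<Me^f\}}Dw$, so $w_M\to w$ in $X_{\max}(B)$. Finally $|bw_M|\le M|\nabla e^f|\in L^2$.
\end{proof}

In particular, if $\varrho^{\pm1}\in L^\infty$ and $1/v\in L^3_{loc}$, our solutions are the usual weak solutions in $H^1_{loc}$.

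\begin{lemma}\label{allreg}
Every frequency is regular for a medium such that
\begin{equation}\label{rs}
\varrho\in L^r_{loc},\qquad\frac{1+v^{-2}}\varrho\in L^s_{loc},\qquad\frac1r+\frac1s\le\frac23,\quad r\le\infty,\ s<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Let $1/p=1/2+1/(2r)$. By H\"older's inequality, $w\mapsto w/\varphi$ is bounded from $X_0(B)$ to $W_0^{1,p}(B)$. The Sobolev exponent satisfies $1/p^*\le1/2-1/(2s)$. Hence multiplication by $m\varphi\in L^{2s}$ maps $W_0^{1,p}$ to $L^2$. It is compact, by approximation with bounded multipliers and Rellich's theorem. So $a$ is a compact perturbation of the scalar product of $X_0(B)$.
\end{proof}

\section{Generalized eigenfunctions and Cauchy data.}

A \emph{solution in $B$} is a function $\psi\in X(B)$ with $a(\psi,z)=0$ for all $z\in X_0(B)$. Its \emph{Cauchy data} are its trace and the element $\partial_r\psi\in H^{-1/2}(\partial B)$ defined by $(\partial_r\psi,z)_{\partial B}=a(\psi,z)$, $z\in X(B)$.

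Let $\mathsf T_k$ be the Dirichlet-to-Neumann map of outgoing solutions of the Helmholtz equation outside $B=B_R$. It multiplies spherical harmonics of degree $l$ by $kh_l'(kR)/h_l(kR)$, where $h_l$ is the spherical Hankel function of the first kind. These numbers have positive imaginary part, and $\mathsf T_k-\mathsf T_0$ is compact from $H^{1/2}$ to $H^{-1/2}$; see \cite{CK}.

\begin{theorem}\label{direct}
Let $k$ be regular. For every $g\in H^{-1/2}(\partial B)$ there is a solution in $B$ with $\partial_r\psi-\mathsf T_k\psi=g$. Its trace $\mathsf Ng$ is unique, and $\mathsf N:H^{-1/2}\to H^{1/2}$ is bounded.
\end{theorem}

\begin{proof}
We have to solve
$$
a(\psi,z)-(\mathsf T_k\psi,z)_{\partial B}=(g,z)_{\partial B},\qquad z\in X(B).
$$
The left side is Fredholm by Lemma \ref{loc}. Taking imaginary parts shows that the elements of its kernel, and of the kernel of its adjoint, have zero trace. This gives solvability and uniqueness of the trace. Boundedness follows because the range is closed.
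\end{proof}

Take $g=g_{\hat\xi}:=(\partial_r-\mathsf T_k)e^{ik\hat\xi\cdot x}$. Then $\psi$ extends to a solution on $\R^3$ which differs from the plane wave by an outgoing field. Such a solution is unique outside $B$, and the amplitude is defined by
$$
\psi(x)=e^{ik\hat\xi\cdot x}+\frac{e^{ik|x|}}{|x|}\,s_{f,V}(k,\hat\xi,\hat x)+O(|x|^{-2}).
$$
For a medium we have $u^\infty_{\varrho,v}(\omega,\cdot,\cdot)=s_{f,V}(\omega,\cdot,\cdot)$.

\begin{lemma}\label{cauchy}
If $k$ is regular for two pairs supported in $B$, and their amplitudes agree at $k$, then their solutions in $B$ have the same set of Cauchy data.
\end{lemma}

\begin{proof}
Rellich's lemma gives $\mathsf N_1g_{\hat\xi}=\mathsf N_2g_{\hat\xi}$ for all $\hat\xi$. Integrating $g_{\hat\xi}$ against a spherical harmonic produces a nonzero multiple of that harmonic, by the Funk--Hecke formula and the Wronskian relation for $j_l,h_l$. Thus the $g_{\hat\xi}$ have dense span and $\mathsf N_1=\mathsf N_2$. The set of Cauchy data is $\{(\mathsf Ng,g+\mathsf T_k\mathsf Ng):g\in H^{-1/2}\}$.
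\end{proof}

\section{Exponential weights on the energy space.}

In this section and the next, the pair is supported in the unit ball and we work in $X_\#$. We use the orthonormal basis $e_n=(2\pi)^{-3/2}e^{in\cdot x}$, $n\in(\Z+\frac12)\times\Z^2$, and write $\hat w(n)=\int w\bar e_n$. The parameter $\tau$ runs through a sequence of integers tending to infinity. For a fixed integer $K\ge4$ set
$$
\Lambda=K\tau,\qquad h=2\pi/\Lambda,\qquad\PP=\operatorname{span}\{e_n:|n|\le\Lambda\}.
$$

A statement holds for \emph{most} vectors of a space if it holds on a subspace of codimension $o(\tau)$. This notion is stable under finite intersections and linear preimages. For a bounded operator $T$ between Hilbert spaces, let $\mathsf n(c,T)$ be the least codimension of a subspace on which $\|Tw\|\le c\|w\|$. Recall that $\mathsf n(c,T^*)=\mathsf n(c,T)\le c^{-2}\|T\|_\HS^2$, and that both $\mathsf n(c+c',T+T')$ and $\mathsf n(cc',TT')$ are at most $\mathsf n(c,T)+\mathsf n(c',T')$.

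For a family $T=T_\tau$ put
$$
\|T\|_\star=\inf\{c>0:\mathsf n(c,T)=o(\tau)\}.
$$
This quantity is invariant under adjoints, subadditive, and submultiplicative when finite. If $\|T\|_\star<c$, then $T$ is the sum of an operator of norm at most $c$ and one of rank $o(\tau)$. We call $T$, or the sesquilinear form it represents, \emph{negligible} if $\|T\|_\star=0$. The inequalities for $\mathsf n$ give two more rules.
\begin{itemize}
\item[(a)] $T$ is negligible if, for each $\epsilon>0$, $T=T'+T''$ with $T'$ negligible and $\|T''\|_\HS^2\le\epsilon\tau$ for large $\tau$.
\item[(b)] If $T$ is negligible and $\|T'\|_\HS^2=O(\tau)$, then $TT'$ is negligible.
\end{itemize}

\begin{lemma}\label{mult}
Let $T$ take values in $L^\infty(\mathbb C^j)$, with $j$ fixed, and satisfy $\|Tw\|_\infty^2\le C\tau\|w\|^2$. If $T$ is negligible as a map into $L^2$, then so is $gT$ for every fixed $g\in L^2$.
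\end{lemma}

\begin{proof}
For an orthonormal basis $w_i$ one has $\sum_i|Tw_i(x)|^2\le Cj\tau$ almost everywhere. Hence $\|gT\|_\HS^2\le Cj\tau\|g\|^2$. Split $g$ into a bounded part and a part of small norm, and use (a).
\end{proof}

For $t\in\{0,\pm\tau\}$ and $\mathbf e=(1,0,0)$ define
$$
\nabla_t=\nabla+t\mathbf e,\qquad D_t=\nabla_t-b,\qquad J_tw=(D_tw,mw)\in\mathcal K:=L^2(\mathbb C^4).
$$
The symbol $\xi=in+t\mathbf e$ of $\nabla_t$ satisfies $|\xi|^2=|n|^2+t^2$, and $\sum_{|n|\le\Lambda}|n|^{-2}\le C\Lambda$. Lemma \ref{mult} therefore shows that
\begin{equation}\label{neg}
z\mapsto gz\ \text{ is negligible from }(\PP,\|\nabla_t\cdot\|)\text{ to }L^2\text{, for each }g\in L^2.
\end{equation}
The subspace $J_tX_\#$ is closed, since $m\ge1$. Let $Y_t$ be the orthogonal complement of $\PP$ in $X_\#$ for the norm $\|J_t\cdot\|$. Let $P_t$, $H_t$ and $L$ be the orthogonal projections of $\mathcal K$ onto $J_tX_\#$, $J_tY_t$ and $\PP^3\oplus0$, respectively.

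\begin{lemma}\label{low}
There is a fixed matrix $g$ with entries in $L^2$ such that
\begin{equation}\label{divcurl}
(|n|^2+t^2)^{1/2}|\widehat{D_tw}(n)|=|\widehat{gJ_tw}(n)|,\qquad w\in Y_t,\ |n|\le\Lambda.
\end{equation}
The operators $LH_t$ and $(1-L)(P_t-H_t)$ are negligible.
\end{lemma}

\begin{proof}
Put $F=D_tw$. Since $b$ is a gradient, $\nabla_t\times F=b\times F$, first for smooth $w$ and then by density. Orthogonality gives $(F,\nabla_tz)=\int(b\cdot F-m^2w)\bar z$ for $z\in\PP$. Hence $\xi\times\hat F(n)$ and $\bar\xi\cdot\hat F(n)$ are the Fourier coefficients of $b\times F$ and $b\cdot F-m(mw)$. The identity
$$
|\xi|^2|\hat F|^2=|\xi\times\hat F|^2+|\bar\xi\cdot\hat F|^2
$$
proves \eqref{divcurl}. Taking adjoints in \eqref{neg}, we see that $LH_t$ is negligible.

Finally, $P_t-H_t$ projects onto $J_t\PP$, and $J_tz=(\nabla_tz,0)+(-bz,mz)$. The first term lies in the range of $L$, and \eqref{neg} applies to the second.
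\end{proof}

In the rest of this section $C$ denotes absolute constants. The $o(\cdot)$ terms may depend on $K$ and on the pair. The next lemma is a Poincar\'e inequality outside a small set. It comes from a pointwise inequality of the kind used in \cite{Haj}.

\begin{lemma}\label{poinc}
There are periodic sets $G$, whose complement in a period cell has measure $o(h^2)$, and linear maps $R:\CC\to\PP$ such that, for most $w\in\CC$,
$$
\|\nabla_tRw\|+\Lambda\|w-Rw\|_{L^2(G)}\le C\|D_tw\|.
$$
\end{lemma}

\begin{proof}
Let $I\phi(x)=\int_{|x-y|<3h}|x-y|^{-2}\phi(y)\,dy$. This operator has norm at most $Ch$ on $L^2$ and on $L^\infty$. Put $\beta=I|b|$ and $G_0=\{\beta\le\delta\}$, with $\delta$ a small absolute constant. Splitting $b$ into a bounded part and a part small in $L^2$ gives $|G_0^c|=o(h^2)$.

Let $u=e^{tx_1}w$ and $U=I|Du|$. Take $x,\tilde x\in G_0$ with $|x-\tilde x|\le4h$. Join them by two segments through a point $y$ within distance $h$ of their midpoint. For $\phi\ge0$, the mean over $y$ of the integral of $\phi$ along this path is at most $C(I\phi(x)+I\phi(\tilde x))$. Choose $y$ so that the integrals of $|b|$ and of $|Du|+|u(x)||b|$ are at most three times their means. Gronwall's inequality applied to $\nabla u=Du+bu$ gives
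\begin{equation}\label{point}
|u(x)-u(\tilde x)|\le C\big(U(x)+U(\tilde x)\big)+C\big(\beta(x)+\beta(\tilde x)\big)|u(x)|.
\end{equation}

For $\lambda\in h\Z^3$ let $Q_\lambda$ be the cube of side $h$ centred at $\lambda$. Call $\lambda$ good if $|G_0\cap Q_\lambda|\ge h^3/2$, and bad otherwise. Let $c_\lambda$ be the mean of $u$ over $G_0\cap Q_\lambda$ for good $\lambda$, and zero for bad $\lambda$. Let $G$ be the union of the sets $G_0\cap Q_\lambda$ with $\lambda$ good. Then $|G^c|\le2|G_0^c|$.

For good $\lambda$, average \eqref{point} over $\tilde x\in G_0\cap Q_\lambda$. Use $|u(x)|\le|u(x)-c_\lambda|+|c_\lambda|$ and absorb the first term by the smallness of $\delta$. This yields
$$
\|u-c_\lambda\|^2_{L^2(G_0\cap B(\lambda,3h))}\le Ch^2E_\lambda,\qquad E_\lambda:=\int_{B(\lambda,6h)}\big(|Du|^2+|c_\lambda|^2|b|^2\big).
$$
If $Q_{\lambda'}$ touches $Q_\lambda$, then $h|c_\lambda-c_{\lambda'}|^2\le CE_\lambda$. For good $\lambda'$ this follows from the last estimate. For bad $\lambda'$ it follows from
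$$
\delta^2h^3/2\le\|\beta\|^2_{L^2(Q_{\lambda'})}\le Ch^2\|b\|^2_{L^2(B(\lambda,6h))}.
$$

Let $\tilde u$ be the piecewise trilinear interpolant of the values $c_\lambda$. Then $\tilde w=e^{-tx_1}\tilde u$ has the periodicity properties of $w$. Multiply the local estimates by $e^{-2t\lambda_1}$ and sum over a period. Since $|t|h\le2\pi$, we get
\begin{equation}\label{fem}
\|\nabla_t\tilde w\|^2+\Lambda^2\|w-\tilde w\|^2_{L^2(G)}\le C\|D_tw\|^2+C\big\||b|\,T\tilde w\big\|^2,
\end{equation}
where $T\tilde w$ equals $(\tilde w(\lambda+hj))_{j\in\Z^3,|j|\le7}$ on $Q_\lambda$.

Equivalence of norms on trilinear polynomials and Sobolev's inequality give
$$
\|T\tilde w\|\le C\|\tilde w\|,\qquad\|T\tilde w\|_\infty^2\le Ch^{-1}\|\tilde w\|_{L^6}^2\le Ch^{-1}\|\nabla_t\tilde w\|^2.
$$
The embedding $H^1\subset L^2$ is compact, so Lemma \ref{mult} applies to $T$ on the space of the functions $\tilde w$, normed by $\|\nabla_t\cdot\|$. For most $w$, the last term of \eqref{fem} can therefore be absorbed. Let $Rw$ be the Fourier projection of $\tilde w$ onto $\PP$, and use $\Lambda\|\tilde w-Rw\|\le\|\nabla_t\tilde w\|$.
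\end{proof}

To change the exponential weight we must cut functions off across slabs of width $h$. A scalar cutoff would cost the $L^2$ norm on $G^c$, which we do not control. We use instead a matrix-valued cutoff acting on a finite-dimensional space of functions. The argument draws on Rozenblum's covering method \cite{Roz}, the dimension count of Li and Wang \cite{LW}, and the use of good slices in \cite{BS}.

\begin{lemma}\label{cut}
Let $G$ be as above and $s,t\in\{0,\pm\tau\}$. For most $w\in\CC$,
$$
\|(1-P_s)J_tw\|\le\frac CK\big(\|J_tw\|+\Lambda\|w\|_{L^2(G)}\big).
$$
\end{lemma}

\begin{proof}
\emph{Step 1: planes.} Put
$$
\mathcal E_y(w)=\int_{x_1=y}\big(|J_tw|^2+\Lambda^21_G|w|^2\big)dx',\qquad\zeta=|b|^2+\Lambda^21_{G^c}.
$$
Fix a plane $x_1=y$ on which $\zeta$ and $m^2$ are integrable. Let $Q$ be a square in it of side at most $h$, with $\int_Q\zeta\le\delta$ for a small absolute $\delta$. With $w_Q$ the mean over $Q$, the planar Sobolev--Poincar\'e inequality gives
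$$
\|w-w_Q\|_{L^2(Q)}\le C\|\nabla_{x'}w\|_{L^1(Q)}\le Ch\|D_tw\|_{L^2(Q)}+C\sqrt\delta\,\|w\|_{L^2(Q)}.
$$
If the side equals $h$, then $G$ fills at least half of $Q$, and it follows that
$$
\|w\|_{L^2(Q)}\le Ch\|D_tw\|_{L^2(Q)}+C\|w\|_{L^2(Q\cap G)}.
$$
For a smaller square the same bound holds if $w_Q=0$.

Around each point take the largest admissible square centred there. By Besicovitch's theorem, some of these squares cover the periodic plane with bounded overlap. Those of side less than $h$ have $\int_Q\zeta=\delta$, so their number is at most
$$
N(y):=C\int_{x_1=y}\Big(\zeta-\frac\delta{2h^2}\Big)_+dx'.
$$
Since $b\in L^2$ and $|G^c|=o(h^2)$, we have $\int_0^{2\pi}N=o(1)$. We have shown that
\begin{equation}\label{plane}
\Lambda^2\|w(y,\cdot)\|^2\le C\mathcal E_y(w)\quad\text{on a subspace of $\CC$ of codimension at most }N(y).
\end{equation}

\emph{Step 2: slabs.} Fix $S=\{y_0\le x_1\le y_0+h\}$. Set $\mathcal E=\int_{y_0}^{y_0+h}\mathcal E_y\,dy$ and let $\bar N$ be the mean of $N$ over this interval. Let $\mathcal Q(w)$ be the infimum of $\|J_tz\|^2_{L^2(S)}$ over Lipschitz $z$, periodic in $x'$, with $z=0$ on the left face and $z=w$ on the right face. It is the square of a Hilbertian quotient seminorm, hence a Hermitian form. We claim that every subspace $\mathcal U\subset\CC$ of finite dimension $d>16\bar N$ contains some $w\ne0$ with
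\begin{equation}\label{cheap}
\mathcal Q(w)\le C_0\mathcal E(w),
\end{equation}
where $C_0$ is absolute.

If $\mathcal E(w)=0$, then $w$ vanishes on $S$ and \eqref{cheap} holds. So we may use $\mathcal E$ as the scalar product of $\mathcal U$. Then $\int\tr\mathcal E_y\,dy=d$. On a set of $y$ of measure at least $h/2$ we have both $\tr\mathcal E_y\le4d/h$ and $N(y)\le d/4$. For these $y$, the form $\mathcal E_y$ has at most $d/4$ eigenvalues above $16/h$.

Let $M_y$ be the operator on $\mathcal U$ representing $\|w(y,\cdot)\|^2$. By \eqref{plane}, for these $y$ it has at least $d/2$ eigenvalues in $[0,C_1h]$, with $C_1$ absolute. For every $y$ let $\Pi_y$ be the spectral projection of $M_y$ for that interval; it is a Borel function of $y$. Define
$$
A_y=\frac1h\int_{y_0}^y\Pi_r\,dr,\qquad A=A_{y_0+h},\qquad z_w(y,x')=(A_yw)(y,x').
$$
Then $0\le A_y\le1$ and $\tr A\ge d/4$. The function $z_w$ is Lipschitz, vanishes on the left face and equals $Aw$ on the right face. Moreover
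$$
(J_tz_w)(y,x')=(J_tA_yw)(y,x')+h^{-1}\big((\Pi_yw)(y,x')\,\mathbf e,0\big),
$$
where $A_y$ is held fixed in the first term on the right. Summing over an orthonormal basis $w_i$ of $\mathcal U$, we find
$$
\sum_i\mathcal Q(Aw_i)\le2\int\tr(A_y\mathcal E_yA_y)\,dy+\frac2{h^2}\int\tr(\Pi_yM_y\Pi_y)\,dy\le2(1+C_1)d.
$$
On the other hand $\sum_i\mathcal E(Aw_i)=\tr A^2\ge d/16$. So some $Aw_i\ne0$ satisfies \eqref{cheap} with $C_0=32(1+C_1)$.

By the claim, a maximal subspace on which $\mathcal Q-C_0\mathcal E$ is positive definite has dimension at most $16\bar N$. On its orthogonal complement with respect to this form, \eqref{cheap} holds. Divide the period cell into $\Lambda$ slabs. Then \eqref{cheap} holds in all of them on a subspace of codimension at most $16h^{-1}\int_0^{2\pi}N=o(\tau)$.

\emph{Step 3: change of weight.} Let $w$ be in that subspace and put $\sigma=s-t$. On each slab take a competitor $z$ for $\mathcal Q(w)$ and define
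$$
w'=e^{-\sigma(x_1-y_0)}\big(w+(e^{\sigma h}-1)z\big).
$$
This equals $w$ on both faces, so the pieces form an element of $X_\#$. On the slab,
$$
J_sw'=e^{-\sigma(x_1-y_0)}\big(J_tw+(e^{\sigma h}-1)J_tz\big).
$$
As $|\sigma|h\le4\pi/K$, we have $|J_sw'-J_tw|\le CK^{-1}(|J_tw|+|J_tz|)$. Take the infimum over $z$, apply \eqref{cheap} and sum over the slabs.
\end{proof}

\begin{theorem}\label{transport}
For $s,t\in\{0,\pm\tau\}$ one has $\|H_s-H_t\|_\star\le C/K$, with $C$ absolute.
\end{theorem}

\begin{proof}
For $w\in\CC$ write $z=Rw$ and $y=w-z$. By Lemma \ref{poinc} and \eqref{neg}, for most $w$,
$$
\|(1-L)J_tz\|\le\frac CK\|J_tw\|,\qquad\|J_ty\|+\Lambda\|y\|_{L^2(G)}\le C\|J_tw\|.
$$
Lemma \ref{cut}, applied to $y$, then gives for most $w$
$$
\|(1-L)(J_tw-P_sJ_ty)\|\le\frac CK\|J_tw\|.
$$
By Lemma \ref{low}, the operator
$$
(1-H_s)(1-L)P_s=(1-H_s)\big[(1-L)(P_s-H_s)-LH_s\big]
$$
is negligible. Hence $\|(1-H_s)(1-L)J_tw\|\le CK^{-1}\|J_tw\|$ for most $w\in\CC$. Passing to the closure does not increase the codimension, so $\|(1-H_s)(1-L)P_t\|_\star\le C/K$.

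Since $LH_t$ is negligible, $\|(1-H_s)H_t\|_\star\le C/K$. Exchange $s$ and $t$, take adjoints, and use $H_s-H_t=H_s(1-H_t)-(1-H_s)H_t$.
\end{proof}

\section{Exponentially growing solutions.}

Let $\mathcal A$ be the bounded operator on $\mathcal K$ given by $\operatorname{diag}(1,1,1,(V-k^2)/m^2)$, and put
$$
a_t(w,z)=(\mathcal AJ_tw,J_{-t}z),\qquad\mathcal L_t=e^{-tx_1}(-\Delta-k^2)e^{tx_1}.
$$
Then $a_t(w,z)=\overline{a_{-t}(z,w)}$, and
\begin{equation}\label{at}
a_t(w,z)=(\mathcal L_tw,z)+\langle q,w\bar z\rangle,\qquad w,z\in\CC.
\end{equation}
The symbols of $\mathcal L_\tau$ and $\mathcal L_{-\tau}$ are $p(n)=|n|^2-\tau^2-k^2-2i\tau n_1$ and $\bar p(n)$. As $|n_1|\ge\frac12$, we have $|p(n)|\ge\tau$. Let
$$
\mathcal R=\{n:|n|\le2\tau,\ |n'|\ge\tau/2\}.
$$
For large $\tau$, $|p(n)|\ge c|n|^2$ outside $\mathcal R$.

\begin{lemma}\label{shell}
For large $\tau$, $n\in\mathcal R$ and $j=0,1,\dots$,
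$$
\sum_{\ell\in\Z^3,\ j\le|\ell|<j+1}|p(n+\ell)|^{-1}\le C\min\big(1,(j+1)/\tau\big).
$$
In particular $\sum_{|n|\le\Lambda}|p(n)|^{-1}\le C\Lambda$.
\end{lemma}

\begin{proof}
For $j\ge5\tau$ there are $O(j^2)$ terms, each of size $O(j^{-2})$. For $j<5\tau$ we have $|\nabla p|\le C\tau$ in the relevant region, while $|p(n+\ell)|\ge\tau$. So the sum is at most $C\int_{||\eta-n|-j|\le2}|p(\eta)|^{-1}d\eta$.

Write $\eta=n+r\theta$ with $|\theta|=1$, and let $\theta_2$ be the component along $n'$. For fixed $r$,
$$
p(\eta)=\mathrm{const}+2r(n_1\theta_1+|n'|\theta_2)-2ir\tau\theta_1.
$$
Since $n\in\mathcal R$, this gives $|p(\eta)|\ge cr\tau|(\theta_1,\theta_2)-y|$ for some $y\in\R^2$. The part of the unit sphere which projects into a disc of radius $\epsilon$ has area $O(\epsilon^{3/2})$, wherever the disc lies. Hence $\int|p(n+r\theta)|^{-1}d\theta\le C/(r\tau)$. Integrate against $r^2dr$. The last assertion follows by summing over $j$ for one fixed $n\in\mathcal R$.
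\end{proof}

Let $\mathcal N$ be the set of $\nu\in\Z^2$ within distance $2$ of the arc $\{(y,\sqrt{\tau^2-y^2}):|y|\le\tau/2\}$. It has $O(\tau)$ elements. Put $\kappa(n)=|n_1|^{-4}$ if $n'\in\mathcal N$ and $|n_1|\le\tau$, and $\kappa(n)=0$ otherwise. For large $\tau$, $\kappa$ is supported in $\mathcal R$, and $\sum n_1^2\kappa(n)=O(\tau)$. For $\sigma\in H^{-1}(\R^3)$ of compact support, with Fourier transform $\hat\sigma$, define
\begin{align*}
\Phi_\tau(\sigma)&=\frac1\tau\sum_{n\in\mathcal R}\Big(\kappa(n)+\frac1{|p(n)|}\Big)\sum_{\ell\in\Z^3}\frac{|\hat\sigma(\ell)|^2}{|p(n+\ell)|},\\
\Psi_\tau(\sigma)&=\frac1\tau\sum_{\nu,\nu'\in\mathcal N}\ \sum_{l\in\Z}\frac{|\hat\sigma(l,\nu'-\nu)|^2}{(1+|l|)^3}.
\end{align*}

\begin{lemma}\label{average}
As $\tau\to\infty$, the mean of $\Phi_\tau(\sigma\circ O)$ over $O\in SO(3)$ tends to zero, and the mean of $\Psi_\tau(\sigma\circ O)$ stays bounded.
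\end{lemma}

\begin{proof}
Let $d_j$ be the supremum, over $j\le r<j+1$, of the mean of $|\hat\sigma|^2$ on the sphere of radius $r$. Compact support gives $|\hat\sigma|^2\le C|\hat\sigma|^2*|\chi|$ with $\chi$ a Schwartz function. Hence
$$
d_j\le C\int\frac{|\hat\sigma(\eta)|^2\,d\eta}{(1+|\eta|)^2(1+||\eta|-j|)^2},\qquad\sum_jd_j\le C\|\sigma\|_{H^{-1}}^2.
$$
By Lemma \ref{shell}, the first mean is at most $C\sum_jd_j\min(1,(j+1)/\tau)$, which tends to zero.

The arc subtends an angle $\pi/3$, so the distance from one of its points grows at a rate comparable to one along it. For fixed $\nu,l,j$, at most $C(1+|l|)$ points $\nu'\in\mathcal N$ therefore satisfy $j\le|(l,\nu'-\nu)|<j+1$. The second mean is thus at most $C\sum_jd_j$.
\end{proof}

In the rest of this section, $t=\pm\tau$, $k$ is regular, and we assume that
\begin{equation}\label{goodrot}
\Phi_\tau(\Delta f)\to0
\end{equation}
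along our sequence. Set $\|z\|_p^2=\sum|p(n)||\hat z(n)|^2$ on $\PP$. By $|p|\ge\tau$ and Lemmas \ref{shell} and \ref{mult},
\begin{equation}\label{negp}
z\mapsto gz\ \text{ is negligible from }(\PP,\|\cdot\|_p)\text{ to }L^2\text{, for each }g\in L^2.
\end{equation}
Let $\mathcal X_t$ be $X_\#=\PP\oplus Y_t$ with the norm $\|z+y\|^2=\|z\|_p^2+\|J_ty\|^2$. Let $\mathsf A_t:\mathcal X_t\to\mathcal X_{-t}$ represent $a_t$.

\begin{lemma}\label{param}
For every sufficiently large fixed $K$, there are operators $\mathsf B_t:\mathcal X_{-t}\to\mathcal X_t$, bounded uniformly for large $\tau$, such that $\mathsf A_t\mathsf B_t-1$ has rank $o(\tau)$.
\end{lemma}

\begin{proof}
We examine the four blocks of $a_t$.

On $\PP\times\PP$, the first term of \eqref{at} is represented by a unitary operator. Write $q=\Delta f+W$ with $W\in L^1$. The contribution of $W$ is negligible by \eqref{negp}, applied to $|W|^{1/2}$ in each variable. In the contribution of $\Delta f$, the parts with at least one frequency in $\mathcal R$ have squared Hilbert--Schmidt norm at most $C\tau\Phi_\tau(\Delta f)=o(\tau)$. For functions with frequencies outside $\mathcal R$ we have $\|\nabla z\|\le C\|z\|_p$. The remaining part is then negligible by \eqref{negp}, because
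$$
\langle\Delta f,z\bar z'\rangle=-(\nabla z,bz')-(bz,\nabla z').
$$

For $w\in Y_t$ and $|n|\le\Lambda$,
$$
a_t(w,e_n)=(D_tw,\nabla_{-t}e_n)+\int\big((V-k^2)w-b\cdot D_tw\big)\bar e_n.
$$
By \eqref{divcurl}, there is a fixed rectangular matrix $g$ with entries in $L^2$ such that
\begin{equation}\label{off}
|a_t(w,e_n)|\le|\widehat{gJ_tw}(n)|.
\end{equation}
The adjoint of \eqref{negp} shows that $a_t$ is negligible on $Y_t\times\PP$. Replacing $t$ by $-t$ gives the same on $\PP\times Y_{-t}$.

The last block is unitarily equivalent to $H_{-t}\mathcal AH_t:J_tY_t\to J_{-t}Y_{-t}$. By Lemma \ref{loc} there is a bounded $S_0=P_0S_0P_0$, independent of $K$ and $\tau$, such that $P_0\mathcal AS_0-P_0$ has finite rank. Since $\mathcal AL=L$, Lemma \ref{low} shows that $H_0\mathcal A(P_0-H_0)$ is negligible. Hence so is $H_0\mathcal AH_0S_0H_0-H_0$. Theorem \ref{transport} now gives
$$
\|H_{-t}\mathcal AH_tS_0H_{-t}-H_{-t}\|_\star\le\frac CK\big(1+\|\mathcal A\|\|S_0\|\big)\le\frac14
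$$
for large $K$.

Altogether, there is a uniformly bounded block diagonal $S$ with $\|\mathsf A_tS-1\|_\star\le1/4$. Write $\mathsf A_tS=1+T+T'$ with $\|T\|\le1/2$ and $T'$ of rank $o(\tau)$. Take $\mathsf B_t=S(1+T)^{-1}$.
\end{proof}

Fix such a $K$. Let $\theta\in C_c^\infty(-3,3)$ be real and equal to one on $[-2,2]$. For $\nu\in\mathcal N$ put $s_\nu=\sqrt{|\nu|^2-k^2}-\tau$, which is $O(1)$. For $c\in\ell^2(\mathcal N)$ define $\phi_c^{\pm\tau}\in\CC$ by
$$
\phi_c^{\pm\tau}(x)=\theta(x_1)\sum_\nu c_\nu e^{\pm s_\nu x_1+i\nu\cdot x'},\qquad|x_1|\le\pi.
$$
Then $\mathcal L_t\phi_c^t=0$ for $|x_1|<2$.

\begin{theorem}\label{cgo}
There are linear maps $c\mapsto w_c^t\in X_\#$ such that, for most $c$,
\begin{equation}\label{eqn}
a_t(w_c^t,z)=(\mathcal L_t\phi_c^t,z),\qquad z\in X_\#,
\end{equation}
and such that the following form is negligible on $\ell^2(\mathcal N)\times\ell^2(\mathcal N)$:
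\begin{equation}\label{born}
(c,d)\mapsto(w_c^t-\phi_c^t,\mathcal L_{-t}\phi_d^{-t})+\big\langle q,\phi_c^t\,\overline{\phi_d^{-t}}\big\rangle.
\end{equation}
\end{theorem}

\begin{proof}
For $\phi\in\CC$ and $z\in X_\#$ put $\mathfrak q(\phi,z)=a_t(\phi,z)-(\mathcal L_t\phi,z)$. Define $E_t:\ell^2(\mathcal N)\to\mathcal X_{-t}$ by $(E_tc,z)_{\mathcal X_{-t}}=\mathfrak q(\phi_c^t,z)$. We first show that $E_t$ is negligible.

For every $j$ we have $|\hat\phi_c^t(n_1,\nu)|\le C_j|n_1|^{-j}|c_\nu|$. The part with $|n_1|>\tau$ therefore has $C^2$ norm $O(\tau^{-j})\|c\|$ for all $j$. Since $\|J_{-t}z\|\le C\tau^{1/2}\|z\|_{\mathcal X_{-t}}$, its contribution to $E_t$ tends to zero in norm. The other part depends boundedly on $c$ in the space $\mathcal F$ with orthonormal basis $\kappa(n)^{1/2}e_n$, $n\in\supp\kappa$. It suffices to study $\mathfrak q$ on $\mathcal F\times\mathcal X_{-t}$.

On $\mathcal F\times\PP$ the form is $\langle\Delta f+W,\phi\bar z\rangle$. The part with $\Delta f$ has squared Hilbert--Schmidt norm $o(\tau)$ by \eqref{goodrot}. Multiplication by $|W|^{1/2}$ from $\mathcal F$ to $L^2$ has squared Hilbert--Schmidt norm $O(\tau)$. So the part with $W$ is negligible by \eqref{negp} and rule (b).

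Now let $w\in Y_{-t}$. For all $n$,
\begin{equation}\label{what}
\tau|\hat w(n)|\le|\widehat{D_{-t}w}(n)|+|\widehat{bw}(n)|,\qquad bw=(b/m)\,mw.
\end{equation}
On $\supp\kappa$ we have $|p(n)|\le C\tau|n_1|$. Together with \eqref{off}, this gives $|\mathfrak q(e_n,w)|\le|n_1||\widehat{gJ_{-t}w}(n)|$ there, with another fixed matrix $g$ of $L^2$ functions. It remains to show that
$$
T_gw=\big(n_1\kappa(n)^{1/2}\,\widehat{gJ_{-t}w}(n)\big)_n\in\ell^2
$$
is negligible on $Y_{-t}$ for every such $g$.

We have $\|T_g\|_\HS^2\le C\tau\|g\|^2$, so by rule (a) we may take $g$ in a dense set. Let its first three columns consist of trigonometric polynomials, and its last column of trigonometric polynomials divided by $m$. Then $\widehat{gJ_{-t}w}(n)$ is a fixed finite combination of terms $\widehat{D_{-t}w}(n+\ell)$ and $\hat w(n+\ell)$, with $|n+\ell|\le\Lambda$ for large $\tau$. Terms of the first kind are negligible because $LH_{-t}$ is. By \eqref{what}, those of the second kind have squared Hilbert--Schmidt norm $O(\tau^{-1})$. Thus $E_t$ is negligible.

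Put $r=-\mathsf B_tE_tc$ and $w_c^t=\phi_c^t+r$. For most $c$ we have $\mathsf A_tr=-E_tc$, which is \eqref{eqn}. For these $c$,
$$
(r,\mathcal L_{-t}\phi_d^{-t})=a_t(r,\phi_d^{-t})-(r,E_{-t}d)_{\mathcal X_t}
=-\big\langle q,\phi_c^t\,\overline{\phi_d^{-t}}\big\rangle+(\mathsf B_tE_tc,E_{-t}d)_{\mathcal X_t}.
$$
The last form is negligible, and hence so is \eqref{born}.
\end{proof}

\section{Uniqueness for Schr\"odinger scattering.}

\begin{theorem}\label{main}
For $i=1,2$ let $f_i\in H^1(\R^3)$ and $V_i\in L^1(\R^3)$ be real and compactly supported, and put $q_i=\Delta f_i+|\nabla f_i|^2+V_i$. If $k>0$ is regular for both pairs, then
$$
s_{f_1,V_1}(k,\cdot,\cdot)=s_{f_2,V_2}(k,\cdot,\cdot)\quad\Longrightarrow\quad q_1=q_2.
$$
\end{theorem}

\begin{proof}
The hypotheses are preserved by a common rotation, and by a common dilation with $k$ rescaled. Dilate so that all supports lie in the unit ball $B$. Write $q_1-q_2=\sigma+W$, with $\sigma=\Delta(f_1-f_2)$ and $W\in L^1$.

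By Lemma \ref{average}, along some sequence of integers $\tau$ we have $\Phi_\tau(\Delta f_i\circ O)\to0$ for $i=1,2$ and almost every $O$. By Fatou's lemma, for almost every $O$ the quantity $\Psi_\tau(\sigma\circ O)$ is bounded along a further subsequence. Fix such a rotation and subsequence, and rotate the pairs. Then fix $K$ so large that Lemma \ref{param} holds for both.

Let $w_1=w_c^\tau$ for the first pair and $w_2=w_d^{-\tau}$ for the second, with $c,d$ such that \eqref{eqn} holds. The function $e^{\tau x_1}w_1$ is a solution in $B$ for the first pair. By Lemma \ref{cauchy}, we may replace it in $B$ by a solution for the second pair with the same Cauchy data. This produces an element $\tilde w$ of the second space $X_\#$ which equals $w_1$ outside $B$ and satisfies
$$
a_{2,\tau}(\tilde w,z)=(\mathcal L_\tau\phi_c^\tau,z),
$$
first for smooth $z$ and then by density for all $z$ in that space. Take $z=w_2$ and use the equation for $w_2$. Since $\mathcal L_{-\tau}\phi_d^{-\tau}$ vanishes in $B$,
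$$
(\mathcal L_\tau\phi_c^\tau,w_2)=(\tilde w,\mathcal L_{-\tau}\phi_d^{-\tau})=(w_1,\mathcal L_{-\tau}\phi_d^{-\tau}).
$$
Subtract the identity $(\mathcal L_\tau\phi_c^\tau,\phi_d^{-\tau})=(\phi_c^\tau,\mathcal L_{-\tau}\phi_d^{-\tau})$ and apply \eqref{born} to both pairs. It follows that the matrix
$$
M_{\nu'\nu}=\big\langle q_1-q_2,\ e^{(s_\nu-s_{\nu'})x_1+i(\nu-\nu')\cdot x'}\big\rangle,\qquad\nu,\nu'\in\mathcal N,
$$
is negligible.

We next show that its trace norm $\|M\|_{\mathfrak S_1}$ is $o(\tau)$. Expanding $\theta(x_1)e^{(s_\nu-s_{\nu'})x_1}$ in a Fourier series shows that the contribution of $\sigma$ has squared Hilbert--Schmidt norm at most $C\tau\Psi_\tau(\sigma)=O(\tau)$. Given $\epsilon>0$, write $W=W'+W''$ with $W'$ bounded and $\|W''\|_{L^1}\le\epsilon$. The contribution of $W'$ has bounded operator norm and rank $O(\tau)$. Factoring through $|W''|^{1/2}$ bounds the trace norm of the contribution of $W''$ by $C\epsilon\tau$. Thus
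$$
M=M'+M'',\qquad\|M'\|_\HS^2\le C_\epsilon\tau,\qquad\|M''\|_{\mathfrak S_1}\le C\epsilon\tau.
$$
Choose an orthogonal projection $\Pi$ of rank $o(\tau)$ with $\|M(1-\Pi)\|\le\epsilon$. Then
$$
\|M\|_{\mathfrak S_1}\le C\epsilon\tau+\|M'\|_\HS\|\Pi\|_\HS=C\epsilon\tau+o(\tau),
$$
as required.

For integers $|j|\le\tau/2$ put $\nu_j=(j,\lceil\sqrt{\tau^2-j^2}\,\rceil)$ and $\nu_j'=\nu_j+(1,0)$. The entries $M_{\nu_j'\nu_j}$ lie in distinct rows and columns, so
$$
\sum_j\big|\langle q_1-q_2,e^{\epsilon_jx_1-ix_2}\rangle\big|\le\|M\|_{\mathfrak S_1}=o(\tau),\qquad\epsilon_j=s_{\nu_j}-s_{\nu_j'}=O\Big(\frac{1+|j|}\tau\Big).
$$
If $\langle q_1-q_2,e^{-ix_2}\rangle$ were nonzero, a fixed positive proportion of these terms would be bounded away from zero. So it vanishes.

This holds for almost every rotation and for every dilation which brings the supports into $B$. The Fourier transform of the original $q_1-q_2$ therefore vanishes near the origin. It is entire, so $q_1=q_2$.
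\end{proof}

Theorem \ref{rep} and Remark \ref{examples} now give the following.

\begin{corollary}\label{forms}
Let $q_1,q_2$ be real, compactly supported distributions whose Schr\"odinger forms are bounded below and closable. Let $k^2>0$ lie outside the essential spectra of their Dirichlet realizations in a ball containing the supports. If their amplitudes agree at $k$, then $q_1=q_2$.

For the potentials of Remark \ref{examples}, every $k>0$ is allowed. In particular, the amplitude at any positive energy determines both $W$ and the measure $\alpha\delta_\Gamma$ in the class
$$
W\in L^1_{comp},\quad W_-\in L^{3/2},\quad\alpha\in L^1(\Gamma),\quad\alpha_-\in L^2(\Gamma),
$$
where the compact Lipschitz surface $\Gamma$ is not known in advance.
\end{corollary}

In the last assertion, the two terms are the absolutely continuous and singular parts of the measure $q$.

\section{Uniqueness for acoustic scattering.}

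It remains to pass from the potential to the density. No unique continuation is needed for this.

\begin{lemma}\label{riccati}
Let $f_1,f_2\in H^1(\R^3)$ be real and compactly supported, with $\Delta f_1+|\nabla f_1|^2=\Delta f_2+|\nabla f_2|^2$. If $e^{f_1}\in H^1_{loc}$, then $f_1=f_2$.
\end{lemma}

\begin{proof}
The difference $g=f_1-f_2$ satisfies $\Delta g+2\nabla f_1\cdot\nabla g=|\nabla g|^2$. All terms have compact support, so by mollification we may test with $\eta=\min(e^{2f_1},M)\in H^1_{loc}\cap L^\infty$. This gives
$$
\int\eta|\nabla g|^2=2\int_{\{e^{2f_1}\ge M\}}\eta\,\nabla f_1\cdot\nabla g.
$$
By the Cauchy--Schwarz inequality,
$$
\int\eta|\nabla g|^2\le4\int_{\{e^{2f_1}\ge M\}}|\nabla e^{f_1}|^2.
$$
As $M\to\infty$, the right side tends to zero while $\eta$ increases to $e^{2f_1}>0$. Hence $\nabla g=0$ and $g=0$.
\end{proof}

\begin{theorem}\label{acoustic}
Let $(\varrho_1,v_1)$ and $(\varrho_2,v_2)$ equal $(1,1)$ outside a compact set, with $\log\varrho_i\in H^1(\R^3)$ and $1/v_i\in L^2_{loc}(\R^3)$. Suppose that their far-field patterns agree at two different positive frequencies which are regular for both media. Then $v_1=v_2$. If in addition $\varrho_1^{-1/2}\in H^1_{loc}(\R^3)$, then $\varrho_1=\varrho_2$.
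\end{theorem}

\begin{proof}
By Theorem \ref{main}, the distribution $\Delta f_i+|\nabla f_i|^2+\omega^2(1-v_i^{-2})$ is independent of $i$ for two values of $\omega^2$. Subtraction gives $v_1=v_2$. Lemma \ref{riccati} then applies.
\end{proof}

By Lemma \ref{allreg}, we obtain a statement without any spectral hypothesis.

\begin{corollary}
Implication \eqref{goal} holds for any two different positive frequencies and all media satisfying \eqref{H}, \eqref{HH} and \eqref{rs}. In particular, it holds if $\varrho_i^{\pm1}\in L^\infty$, $\nabla\varrho_i\in L^2$ and $1/v_i\in L^3_{loc}$.
\end{corollary}

Finally we show that the exponent in \eqref{HH} is optimal. The construction uses the known link between Riccati equations and measures carried by sets of capacity zero \cite{ADP}, together with the classical mean value identity for a packing by balls.

\begin{theorem}\label{sharp}
There are bounded densities $\varrho_1\ne\varrho_2$, equal to one outside a ball, with $\log\varrho_i\in H^1$ and $\varrho_i^{-1/2}\in W^{1,p}_{loc}$ for all $1\le p<2$, and with the following properties.
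\begin{itemize}
\item[(i)] For $v=1$, all frequencies are regular and the two far-field patterns agree at all of them.
\item[(ii)] For each $\omega_0>0$ there is a common speed $v$ satisfying \eqref{H} for which the same holds at all $\omega\le\omega_0$, and for which $X(B)=X_{\max}(B)$ for both media.
\end{itemize}
\end{theorem}

Part (ii) shows that the example does not come from a restrictive choice of energy space.

\begin{proof}
Let $\mu_1$ be length measure on a unit segment centred at the origin. By Vitali's theorem, the unit ball is, up to a null set, a disjoint union of balls $B(y_j,r_j)$, and we may take $y_1$ off the line of the segment. Put $\mu_2=\sum_jr_j^3\mu_1(\cdot-y_j)$. Then $\mu_1\ne\mu_2$ are probability measures.

By the mean value property, the potentials $U_i=(4\pi|x|)^{-1}*\mu_i$ agree for $|x|>3/2$. Near the segment, $|\nabla U_1|$ is at most a constant times the inverse distance to it. Hence $U_1\in W^{1,p}_{loc}$ for $p<2$, and the same holds for $U_2$ by Minkowski's inequality. Moreover, $U_i(y)\to\infty$ as $y\to x$, for $\mu_i$-almost every $x$.

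Dropping the index, we claim that
\begin{equation}\label{null}
\log U\in H^1_{loc},\qquad\Delta\log U+|\nabla\log U|^2=0.
\end{equation}
Mollify with a nonnegative radial kernel $\chi_\epsilon$. Then $U^\epsilon\le U$, the functions $U^\epsilon$ have positive lower bounds on compact sets uniformly for small $\epsilon$, and
$$
\Delta\log U^\epsilon+|\nabla\log U^\epsilon|^2=-\mu^\epsilon/U^\epsilon.
$$
The measure $\mu^\epsilon/U^\epsilon$ has mass $\int\chi_\epsilon*(1/U^\epsilon)\,d\mu$, which tends to zero by dominated convergence.

For $T^\epsilon=\min(U^\epsilon,M)$ we have $\|\nabla T^\epsilon\|^2=\int T^\epsilon d\mu^\epsilon\le M$. So $\nabla T^\epsilon$ converges weakly to $\nabla T$, where $T=\min(U,M)$. Since $T^\epsilon$ is superharmonic and $T-T^\epsilon\ge0$ has compact support,
$$
\|\nabla(T-T^\epsilon)\|^2\le(\nabla T,\nabla(T-T^\epsilon))\to0.
$$
Summing the energy bound over the levels $2^jM$ also gives $\int_{\{U^\epsilon>M\}}|\nabla\log U^\epsilon|^2\le4/M$. Thus $\nabla\log U^\epsilon$ converges in $L^2_{loc}$, and \eqref{null} follows.

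Take $\theta\in C_c^\infty$ with $0\le\theta\le1$ and $\theta=1$ for $|x|\le2$. Define $\varrho_i^{-1/2}=e^{f_i}=\theta U_i+1-\theta$. These densities are different and have the stated regularity. By \eqref{null}, $q_0=\Delta f_i+|\nabla f_i|^2$ is smooth, compactly supported and independent of $i$. For $w\in C^\infty(\overline B)$ it follows that
$$
\|\nabla w-w\nabla f_i\|^2=\|\nabla w\|^2+\int q_0|w|^2,\qquad\|w\nabla f_i\|\le2\|\nabla w\|+C\|w\|.
$$
For $v=1$, both energy spaces are therefore $H^1(B)$, and both forms are that of $-\Delta+q_0-\omega^2$. This proves (i).

For (ii) take $v^{-2}=1+\delta(|\nabla f_1|^2+|\nabla f_2|^2)$ with $0<8\delta\omega_0^2<1$. The energy spaces are again $H^1(B)$. The two forms coincide and satisfy a G\aa rding inequality for $\omega\le\omega_0$. Lemma \ref{HW} gives $X(B)=X_{\max}(B)$.
\end{proof}

\begin{remark}
For densities bounded above and below, the conditions on $\varrho$ reduce to $\nabla\varrho\in L^2$. This exponent cannot be lowered either when incompressible regions ($1/v=0$) are allowed, as they are here. Indeed, \cite[Theorem 1.1]{C3} gives, for each $1\le p<2$, two different uniformly elliptic conductivities $\gamma_i\in W^{1,p}(B)$ which equal one near $\partial B$ and have the same Dirichlet-to-Neumann map. The media with $\varrho_i=1/\gamma_i$ and $1/v=0$ in $B$, homogeneous outside $B$, have the same far-field patterns at all frequencies.
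\end{remark}

\end{document}
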